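\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NMIC}{\mathrm{NMIC}}
\newcommand{\NHIG}{\mathrm{NHIG}}

\title[Nonlinear Hodge correspondence]{Nonlinear Hodge correspondence via commuting derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

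\begin{document}

\begin{abstract}
We give a short and self-contained proof of Sheng's nonlinear Hodge correspondence in positive characteristic, over a base equipped with a Frobenius lifting.
\end{abstract}

\maketitle

\section{Introduction}
In his recent work \cite{S}, M. Sheng showed that the local Cartier transform of Ogus-Vologodsky \cite{OV} still exists when modules over a smooth variety are replaced by schemes over it. The resulting \emph{nonlinear Hodge correspondence} matches transversal foliations of nilpotent $p$-curvature with nilpotent nonlinear Higgs fields. We shall prove it using little more than the identity $(A+B)^p=A^p+B^p$ for commuting operators.

We begin with the objects involved. Throughout, $k$ is a perfect field of characteristic $p>0$, $S$ is a smooth $k$-variety of dimension $m$, and $F\colon S\to S'$ is its relative Frobenius. Tangent sheaves are sheaves of derivations. We disregard the trivial case $m=0$.

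\begin{definition}
A \emph{connection} on a morphism of schemes $f\colon X\to S$ is an $\sO_X$-linear section $\nabla$ of $T_{X/k}\to f^*T_S$. It is \emph{integrable}, or a \emph{transversal foliation}, if its image is closed under the bracket. Its \emph{$p$-curvature} then sends a local vector field $v$ on $S$ to
$$
\psi_\nabla(v)=\nabla(v)^p-\nabla(v^p),
$$
the component of $\nabla(v)^p$ in $T_{X/S}$. A \emph{Higgs field} on $g\colon Y\to S'$ is an $\sO_Y$-linear map $\theta\colon g^*T_{S'}\to T_{Y/S'}$ whose values on local vector fields of $S'$ commute. We call $\psi_\nabla$ or $\theta$ \emph{nilpotent} if, for some $n$, its values on all local vector fields of the base have zero $p^n$-th power.
\end{definition}

The integrable pairs $(f,\nabla)$ form a category $\NMIC(S)$, and the pairs $(g,\theta)$ a category $\NHIG(S')$. Morphisms are the morphisms over the base for which pullback of functions intertwines the given derivations. A subscript $0$ (resp. $nil$) means that $\psi_\nabla$ or $\theta$ is zero (resp. nilpotent). A coherent module $\sE$ with an integrable connection or a Higgs field gives such a pair on $\mathbf{Spec}\Sym\sE$, and these objects are called \emph{linear}.

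The theorem to be proved is \cite[Theorem 1.5]{S}. On the way we prove the nonlinear Cartier descent $\NHIG_0(S')\simeq\NMIC_0(S)$ of \cite[Theorem 1.4]{S}, which needs no lifting.

\begin{theorem}[Theorem \ref{local}, Proposition \ref{linear}]\label{main}
A lifting of $(S,F)$ to $W_2(k)$ determines an explicit equivalence of categories
$$
C^{-1}\colon \NHIG_{nil}(S')\longrightarrow\NMIC_{nil}(S),\qquad (g,\theta)\mapsto(f,\nabla),
$$
which extends the nonlinear Cartier descent. Moreover:
\begin{itemize}
\item[(i)] On linear objects it is the Ogus-Vologodsky correspondence;
\item[(ii)] $f$ is smooth if and only if $g$ is. The same holds for flat, for separated and for finite type morphisms.
\end{itemize}
\end{theorem}

\begin{remark}\label{conventions}
The theorem is phrased in \cite{S} for varieties. By (ii) we may restrict to separated schemes of finite type. For smooth $f$ and $g$ we may also require integrality, as $X$ and $Y$ are then reduced and homeomorphic. In general integrality has to be left out, in \cite{S} as well as here, because the pullback under $F$ of a closed point is not reduced. As in \cite{S}, we choose the sign so that $\psi_\nabla$ is the pullback of $\theta$. The sign convention of \cite{OV} is obtained by composing with $\theta\mapsto-\theta$.
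\end{remark}

Our method comes from the case where the lifting is $t_j\mapsto t_j^p$ in invertible coordinates. The derivations $E_j=\nabla(t_j\partial/\partial t_j)$ commute, and nilpotence says that $(E_j^p-E_j)^{p^n}=0$. So the powers $E_j^{p^n}$ are commuting derivations equal to their own $p$-th powers. They split $\sO_X$ into eigenspaces, and the zero eigenspace is $\sO_Y$. In this case the correspondence is just the Jordan decomposition of the $E_j$.

A general lifting has no such coordinates. However, the deformation of connections that it defines is a sum of terms $N\,du/u$ and $N\,du$, where $u$ is a coordinate and $N$ commutes with the connection. We add these terms one at a time, \emph{changing the frame for each term}. In the right frame, a term merely adds $N$ to one of $m$ commuting operators, so that integrability and $p$-curvature can be read off (Lemma \ref{one term}).

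The functor, and the plan of deforming a connection until it descends, are those of \cite{S}, and go back to \cite[\S2]{OV} for modules. The proof in \cite[\S4]{S} expands the $p$-curvature by Jacobson's formula, evaluates the universal Lie polynomials in local generators of $T_{X/S}$, and checks integrability by a separate computation of brackets. It then does both again for the inverse functor. Lemma \ref{one term} replaces these four computations. For descent, \cite{S} uses Ekedahl's theory of foliations \cite{E} or, in the appendix with J. Xu, the linear Cartier descent. We use neither, only the familiar fact that a derivation with $E^p=E$ defines a grading.

For modules, the $p$-curvature formula \eqref{key} is known. See \cite[\S2]{OV}, and \cite[\S5.3]{O}, where the proof uses Katz's formula for the Cartier operator. Lemma \ref{one term} is a counterpart of the fact that this operator kills $du$ and fixes $du/u$. Other proofs of the linear correspondence use divided powers and rings of differential operators \cite{GLQ,Sh}, or the de Rham stack \cite{T}. Nonlinear connections are studied by means of de Rham stacks in \cite{B}. One could also approach Theorem \ref{main} through the compatibility of the linear correspondence with tensor products. Our construction of the equivalence uses none of these results. The global variant and the application to Fontaine modules in \cite[\S\S5--6]{S} are built on Theorem \ref{main} and its explicit formula, and we do not revisit them.

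\section{Connections and Higgs fields as derivations}
We identify $\sO_{S'}$ with $\sO_S^p\subset\sO_S$. Every local vector field on $S'$ is the twist $v'$ of a unique vector field $v$ on $S$, and $(av)'=a^pv'$. We write $\theta(v)$ for $\theta(v')$. Thus a Higgs field is \emph{$p$-linear} in $v$: it is additive and $\theta(av)=a^p\theta(v)$.

Local functions $t_1,\dots,t_m$ are \emph{coordinates} if the $dt_j$ form a basis of $\Omega_S$. The monomials $t^I$, $I\in\{0,\dots,p-1\}^m$, then form a basis of $\sO_S$ over $\sO_{S'}$. Near any point the $t_j$ may be taken invertible, after replacing some $t_j$ by $1+t_j$. In that case we have two frames of $T_S$, each consisting of commuting vector fields:
$$
\partial_j=\partial/\partial t_j,\quad \partial_j^p=0;\qquad\qquad \delta_j=t_j\partial_j,\quad \delta_j^p=\delta_j.
$$

A connection on $f\colon X\to S$ amounts to an $\sO_S$-linear rule lifting each $v$ to a derivation $\nabla(v)$ of $\sO_X$. It is integrable if and only if $[\nabla(v),\nabla(w)]-\nabla([v,w])$ vanishes. This expression is $\sO_S$-bilinear, so it may be tested on any frame. Sections of $f_*T_{X/S}$ are called \emph{vertical} derivations. As operators on $\sO_X$, they commute with $\sO_S$.

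\begin{definition}
An \emph{$F$-Higgs field} on $f$ is a $p$-linear map $\eta\colon T_S\to f_*T_{X/S}$ with commuting values. It is \emph{horizontal} for $\nabla$ if its values commute with all $\nabla(v)$. Nilpotence is defined as for Higgs fields.
\end{definition}

The next fact is classical \cite[\S5]{K}. For completeness we include a proof, by the argument on orders of operators used in \cite[\S1.3]{BMR}.

\begin{lemma}\label{p-curvature}
If $\nabla$ is integrable, then $\psi_\nabla$ is a horizontal $F$-Higgs field.
\end{lemma}
\begin{proof}
Let $D_j=\nabla(\partial_j)$ and $v=\sum a_j\partial_j$. The $D_j$ commute and $D_ja=aD_j+\partial_j(a)$ for $a\in\sO_S$. Moving functions to the left, we get
$$
\nabla(v)^p=\sum_ja_j^pD_j^p+\sum_{|I|<p}c_ID^I,
$$
because the terms of degree $p$ are computed as if everything commuted. The $c_I\in\sO_S$ do not depend on $(f,\nabla)$, and the case $X=S$ gives $v^p=\sum c_I\partial^I$. The $\partial^I$ with $|I|<p$ are linearly independent over $\sO_S$: apply a relation to $t^I$, for an $I$ of least degree occurring in it. As $v^p$ is a vector field, $c_I=0$ unless $|I|=1$, and so $\sum c_ID^I=\nabla(v^p)$. Hence $\psi_\nabla(v)=\sum a_j^pD_j^p$. The lemma follows, since the $D_j^p$ are vertical derivations, and $a_j^p$ and $D_j^p$ commute with every $D_i$.
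\end{proof}

\section{Nonlinear Cartier descent}
Let $(g\colon Y\to S',\theta)$ be in $\NHIG(S')$ and let $f\colon X=S\times_{S'}Y\to S$ be the base change of $g$. The projection $\pi\colon X\to Y$ is a homeomorphism, and $\sO_X=\sO_S\otimes_{\sO_{S'}}\sO_Y$. Put
$$
\nabla_{can}(v)=v\otimes1,\qquad \pi^*\theta(v)=1\otimes\theta(v).
$$
Then $\nabla_{can}$ is integrable with zero $p$-curvature. The $F$-Higgs field $\pi^*\theta$ is horizontal for it, and is nilpotent if and only if $\theta$ is.

\begin{theorem}\label{descent}
The functor $(g,\theta)\mapsto(f,\nabla_{can},\pi^*\theta)$ is an equivalence from $\NHIG(S')$ to the category of triples $(f,\nabla,\eta)$, where $(f,\nabla)\in\NMIC_0(S)$ and $\eta$ is a horizontal $F$-Higgs field. In particular $\NHIG_0(S')\simeq\NMIC_0(S)$. The morphism $f$ is smooth (resp. flat, separated, of finite type) if and only if $g$ is.
\end{theorem}
\begin{proof}
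Given a triple, let $\sO_X^\nabla\subset\sO_X$ be the $\sO_{S'}$-subalgebra of functions killed by all $\nabla(v)$. Choose invertible local coordinates on $S$. The derivations $E_j=\nabla(\delta_j)$ commute and satisfy $E_j^p=E_j$. So $\sO_X$ is the direct sum of their joint eigenspaces, indexed by $I\in\F_p^m$. The zero eigenspace is $\sO_X^\nabla$, and multiplication by the unit $t^I$ maps it bijectively onto the $I$-th one. Therefore
\begin{equation}\label{eigen}
\sO_X=\bigoplus_It^I\sO_X^\nabla=\sO_S\otimes_{\sO_{S'}}\sO_X^\nabla.
\end{equation}

Let $Y$ be the ringed space $(|X|,\sO_X^\nabla)$, and let $\Spec A\subset X$ be an open subset lying over an affine coordinate chart. Since $A^p\subset A^\nabla$, the map $\Spec A\to\Spec A^\nabla$ is a homeomorphism, and $A[1/a]^\nabla=A^\nabla[1/a^p]$ for all $a\in A$. Hence $Y$ is an $S'$-scheme. By \eqref{eigen} and the Leibniz rule, $X=S\times_{S'}Y$ and $\nabla=\nabla_{can}$. The operators $\eta(v)$ preserve $\sO_X^\nabla$ and are $\sO_S$-linear, so $\eta=\pi^*\theta$ for their restriction $\theta$. A morphism of triples preserves the subalgebras $\sO_X^\nabla$, so it is the base change of its restriction to them.

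If the triple comes from a pair $(g\colon Y\to S',\theta)$, then $E_j$ acts on $t^I\sO_Y$ by the scalar $I_j$. Thus $\sO_X^\nabla=\sO_Y$, and the two constructions are quasi-inverse. The last assertion holds because $F$ is finite and faithfully flat \cite[2.5.1, 2.7.1, 17.7.3]{EGA}.
\end{proof}

Since $F^*\Sym\sE=\Sym F^*\sE$ compatibly with the canonical connections, this is the classical Cartier descent on linear objects with $\theta=0$.

\section{Local nonlinear Hodge correspondence}
For a vertical derivation $N$ and a one-form $\omega$ on $S$, let $\nabla+N\omega$ denote the connection $v\mapsto\nabla(v)+\omega(v)N$.

\begin{lemma}\label{one term}
Over an open subset of $S$, let $\nabla$ be an integrable connection on $f$, and $N$ a vertical derivation commuting with all $\nabla(v)$. Suppose that either
\begin{itemize}
\item[(a)] $\epsilon=1$ and $\omega=du/u$, where $u$ is a unit belonging to a system of coordinates; or
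\item[(b)] $\epsilon=0$ and $\omega=du$, where $u$ is any function.
\end{itemize}
Then $\nabla+N\omega$ is integrable, and
$$
\psi_{\nabla+N\omega}(v)=\psi_\nabla(v)+\omega(v)^p\,(N^p-\epsilon N).
$$
\end{lemma}
\begin{proof}
Suppose first that $u,u_2,\dots,u_m$ are coordinates, and let $v_1,\dots,v_m$ be the frame dual to $\omega,du_2,\dots,du_m$. The $v_i$ commute, $v_1^p=\epsilon v_1$, and $v_i^p=0$ for $i>1$. The new connection is obtained by adding $N$ to $D=\nabla(v_1)$ and keeping the other $\nabla(v_i)$. These operators still commute, so it is integrable. Its $p$-curvature is unchanged on $v_2,\dots,v_m$, and on $v_1$ it is
$$
(D+N)^p-\epsilon(D+N)=\psi_\nabla(v_1)+N^p-\epsilon N.
$$
The formula follows by $p$-linearity.

It remains to treat (b) near a point where $du$ vanishes. Let $t$ be a coordinate there. Each of $u+t$ and $-t$ belongs to a system of coordinates, so we may add $N\,d(u+t)$ and then $N\,d(-t)$. This gives the result, as $\omega(v)^p$ is additive in $\omega$.
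\end{proof}

\begin{assumption}
From now on we fix a smooth lifting $\tilde S$ of $S$ to $W_2(k)$ and a lifting $\tilde F\colon\tilde S\to\tilde S'$ of $F$, where $\tilde S'$ is the twist of $\tilde S$ by the Frobenius of $W_2(k)$.
\end{assumption}

Let $\zeta\colon T_S\to F^*T_{S'}$ be the dual of $d\tilde F/p$. Lift invertible coordinates $t_j$ to functions $\tilde t_j$ on $\tilde S$. Then $\tilde F^*\tilde t_j'=\tilde t_j^{\,p}(1+pb_j)$ with $b_j\in\sO_S$, and logarithmic differentiation gives
\begin{equation}\label{zeta}
\zeta(v)=\sum_j\omega_j(v)\otimes\delta_j',\qquad \omega_j=\frac{dt_j}{t_j}+db_j.
\end{equation}
An $F$-Higgs field $\eta$ may be regarded as a linear map on $F^*T_{S'}$. So we can form the composite $\eta\zeta$, and define $\phi\eta$ by $(\phi\eta)(v)=(\eta\zeta(v))^p$. Neither definition involves coordinates or a connection. Locally, with $\eta_j=\eta(\delta_j)$,
\begin{equation}\label{phi}
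\eta\zeta=\sum_j\eta_j\,\omega_j,\qquad (\phi\eta)(v)=\sum_j\omega_j(v)^p\,\eta_j^p.
\end{equation}
Thus $\phi\eta$ is again an $F$-Higgs field. By induction, the values of $\phi^r\eta$ are $\sO_{S'}$-linear combinations of the $\eta_j^{p^r}$. For nilpotent $\eta$ the sum
$$
\hat\eta=\eta+\phi\eta+\phi^2\eta+\cdots
$$
is therefore finite.

\begin{theorem}\label{local}
For $(g,\theta)\in\NHIG_{nil}(S')$, let $f$ be the base change of $g$ along $F$, and let $\eta=\pi^*\theta$. Then
$$
C^{-1}(g,\theta)=(f,\ \nabla_{can}-\hat\eta\zeta)
$$
is integrable with $p$-curvature $\pi^*\theta$. The functor $C^{-1}$ is an equivalence from $\NHIG_{nil}(S')$ to $\NMIC_{nil}(S)$. It extends the nonlinear Cartier descent and has property \textup{(ii)} of Theorem \ref{main}.
\end{theorem}
\begin{proof}
{\itshape Step 1.} Let $\nabla$ be any integrable connection on a morphism $f\colon X\to S$, and $\eta$ any horizontal $F$-Higgs field. We claim that $\nabla-\eta\zeta$ is integrable and that
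\begin{equation}\label{key}
\psi_{\nabla-\eta\zeta}=\psi_\nabla+\eta-\phi\eta.
\end{equation}
The claim is local. By \eqref{zeta} and \eqref{phi}, we pass from $\nabla$ to $\nabla-\eta\zeta$ by adding the $2m$ terms $-\eta_j\,dt_j/t_j$ and $-\eta_j\,db_j$ one after another. Each $\eta_j$ commutes with $\nabla$, with $\sO_S$ and with all $\eta_i$, hence with every intermediate connection. So Lemma \ref{one term} applies each time. The result is integrable, and the total change in the $p$-curvature at $v=\sum a_j\delta_j$ is
$$
\sum_ja_j^p\,\eta_j-\sum_j\omega_j(v)^p\,\eta_j^p=\eta(v)-(\phi\eta)(v).
$$

{\itshape Step 2.} Suppose in addition that $\eta$ is nilpotent. Locally, all $\phi^r\eta$ take values in the commutative algebra of operators $\sO_{S'}[\eta_1,\dots,\eta_m]$, whose elements commute with $\nabla$. So $\hat\eta$ is a horizontal $F$-Higgs field. By \eqref{phi}, $\phi$ is additive on fields with values in this algebra, whence
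\begin{equation}\label{series}
\hat\eta-\phi\hat\eta=\eta.
\end{equation}
Applying Step 1 to $\pm\hat\eta$, we find that \emph{$\nabla\mp\hat\eta\zeta$ is integrable with $p$-curvature $\psi_\nabla\pm\eta$}. The field $\eta$ is horizontal for these two connections as well, since it commutes with $\hat\eta\zeta$.

{\itshape Step 3.} Fix $f$ and a nilpotent $F$-Higgs field $\eta$, and consider the integrable connections for which $\eta$ is horizontal. By Step 2, subtracting $\hat\eta\zeta$ maps those of $p$-curvature $0$ bijectively onto those of $p$-curvature $\eta$, the inverse being the addition of $\hat\eta\zeta$. For a connection of $p$-curvature $\eta$, horizontality is automatic by Lemma \ref{p-curvature}. Letting $f$ and $\eta$ vary, we obtain mutually inverse maps
\begin{align*}
(f,\nabla_0,\eta)&\longmapsto(f,\ \nabla_0-\hat\eta\zeta),\\
(f,\nabla)&\longmapsto(f,\ \nabla+\hat\psi_\nabla\zeta,\ \psi_\nabla)
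\end{align*}
between the triples of Theorem \ref{descent} with $\eta$ nilpotent and the objects of $\NMIC_{nil}(S)$.

The operators on either side are obtained from those on the other by taking $p$-th powers and $\sO_S$-linear combinations, with coefficients that do not depend on the object. So an $S$-morphism intertwines one family of operators if and only if it intertwines the other, and we have an isomorphism of categories. Its composite with the equivalence of Theorem \ref{descent} is $C^{-1}$. The remaining assertions follow from that theorem, since $f$ is unchanged and $\hat\eta=0$ for $\eta=0$.
\end{proof}

For Theorem \ref{main} (i), we recall the local inverse Cartier transform of \cite[\S2, Theorem 2.11]{OV}. The operations $\theta\zeta$, $\phi\theta$ and $\hat\theta$ make sense for Higgs modules, by the formulas above, and we omit $F^*$ from the notation for Higgs fields. Let $\sZ$ be the completion of $\Sym T_{S'}$ along its augmentation ideal, so that a nilpotent Higgs module is a $\sZ$-module. Multiplication defines a Higgs field $\mu$ on $\sZ$. The splitting module of Ogus-Vologodsky is isomorphic to
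$$
\sB=(F^*\sZ,\ \nabla_{can}-\mu\zeta).
$$
The ring $\sZ$ acts on $\sB$ by the $p$-curvature $\mu-\phi\mu$, that is, through the continuous $\sO_{S'}$-algebra map
$$
\alpha\colon\sZ\to\sZ,\qquad v'\mapsto v'-\sum_j\omega_j(v)^p\,(\delta_j')^p,
$$
where $(\delta_j')^p$ is a power in $\sZ$. This is an automorphism, being the identity on the associated graded ring. With the sign chosen in Remark \ref{conventions}, their equivalence is $C_{OV}^{-1}(\sE,\theta)=\sB\otimes_{\alpha,\sZ}\sE$.

\begin{proposition}\label{linear}
Let $G$ be the functor sending a coherent module $\sE$ with an integrable connection or a Higgs field to $\mathbf{Spec}\Sym\sE$, with the operators extended as derivations. Then $G$ preserves and reflects nilpotence, and there is a natural isomorphism $C^{-1}\circ G\cong G\circ C^{-1}_{OV}$.
\end{proposition}
\begin{proof}
Let $(\sE,\theta)$ be nilpotent. The identity $\theta=\hat\theta-\phi\hat\theta$ of \eqref{series} says that $z\in\sZ$ acts through $\theta$ as $\alpha(z)$ acts through $\hat\theta$. So $z\otimes e\mapsto\hat\theta(z)e$ is an isomorphism $\sZ\otimes_{\alpha,\sZ}\sE\to\sE$, and it carries $\mu$ to $\hat\theta$. Hence
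$$
C_{OV}^{-1}(\sE,\theta)\cong(F^*\sE,\ \nabla_{can}-\hat\theta\zeta).
$$
A derivation of a symmetric algebra is determined by its values in degrees $0$ and $1$. Extending operators as derivations is therefore injective, and commutes with linear combinations, brackets and $p$-th powers. This proves the assertion on nilpotence. It also shows that $G$ takes the displayed formula to the one in Theorem \ref{local}.
\end{proof}

Since $C^{-1}$ and $C_{OV}^{-1}$ are equivalences, their quasi-inverses are also compatible with $G$. This completes the proof of Theorem \ref{main}.

\begin{remark}
If $b_j=0$ for all $j$, then $(\phi\eta)_j=\eta_j^p$. With $E_j=\nabla(\delta_j)$ and $n$ large, the connection of zero $p$-curvature in Step 3 sends $\delta_j$ to
$$
E_j+\sum_{r=0}^{n-1}(E_j^p-E_j)^{p^r}=E_j^{p^n}.
$$
This is the semisimple part of $E_j$, as described in the introduction.
\end{remark}

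\end{document}
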